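\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{An elementary count of the $\varphi$-practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson proved that the number of $n \leq x$ for which $t^n-1$ has a divisor in $\Z[t]$ of every degree up to $n$ has order of magnitude $x/\log x$. We give a short, self-contained proof. It makes no use of Saias' estimates for integers with dense divisors, and it needs nothing about the primes beyond the bounds of Chebyshev and Mertens.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

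How much does one need to know about the primes in order to count the integers $n$ for which $t^n-1$ has a divisor in $\Z[t]$ of every degree up to $n$? Such integers are called \textit{$\varphi$-practical}. The irreducible factors of $t^n-1$ are the cyclotomic polynomials $\Phi_d(t)$ with $d \mid n$, of degree $\varphi(d)$. Hence $n$ is $\varphi$-practical exactly when each integer in $[0,n]$ has the form
\begin{equation}\label{subsum}
\sum_{d \in \mathcal{D}} \varphi(d)
\end{equation}
for some set $\mathcal{D}$ of divisors of $n$. We will show that the estimates of Chebyshev and Mertens are enough to prove the main theorem of \cite{thompson}:

\begin{theorem}[Thompson]\label{count}
Let $F(x)$ be the number of $\varphi$-practical integers $n \leq x$. There are positive constants $c_1$ and $c_2$ such that
$$c_1 \frac{x}{\log x} \leq F(x) \leq c_2 \frac{x}{\log x} \qquad (x \geq 2).$$
\end{theorem}

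We first review the earlier proofs. In 1997, refining work of Tenenbaum \cite{tenenbaum}, Saias \cite{saias} obtained bounds of this shape for the practical numbers and for the integers whose consecutive divisors have ratio at most $2$. His method compares a recursion on the largest prime factor with a model built from the Dickman function. Thompson derived both halves of Theorem \ref{count} from this work; her lower bound also draws on lemmas from inside Saias' proof and on Brun's sieve. In 2015, Weingartner \cite{pdd} turned Saias' bounds into asymptotic formulas, using Buchstab's function and Laplace transforms, and in 2016 Pomerance, Thompson and Weingartner \cite{ptw} did the same for $F(x)$. Both papers take Saias' theorem as an input. A later argument of Weingartner \cite[Theorem 4]{spa} reaches the upper bound by locating the poles of a Laplace transform, but its lower bound again goes back to Saias.

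Our starting point is a Dirichlet series identity of Weingartner \cite[Lemma 1]{constant}. With the asymptotic formula of \cite{pdd} already in hand, he expanded its derivative near $s=1$ in order to evaluate the leading constant. We observe that the identity is useful with no prior information at all. Evaluated at two real points, it gives the upper and lower bounds $T(y) \asymp 1/\log y$ for a certain density $T(y)$ (Lemmas \ref{Tupper} and \ref{Tlower}). Two short counting arguments then lead from $T(y)$ to $F(x)$. This reverses the logic of Pollack and Thompson \cite{pretenders}, who deduced the analogous density estimate for practical numbers from Saias' theorem. We need no sieve, no delay differential equation and no complex analysis. On the other hand, we obtain only the order of magnitude, and not the asymptotic formula of \cite{ptw}.

Our notation is as follows. The letters $p$ and $q$ always denote primes. We write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P(1)=1$ and $P^-(1)=\infty$. Density means natural density, and all implied constants are absolute. Put
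$$V(z) = \prod_{p \leq z}\left(1-\frac1p\right), \qquad L(z) = \sum_{p \leq z} \frac{\log p}{p-1}.$$
The only results quoted in the proof of Theorem \ref{count} are the following estimates of Chebyshev and Mertens (cf. \cite[\S 2.2]{mv}):
\begin{equation}\label{cheb}
\pi(z) \asymp \frac{z}{\log z}, \qquad V(z) \asymp \frac{1}{\log z} \qquad (z \geq 2),
\end{equation}
\begin{equation}\label{mertens}
L(z) = \log z + O(1) \qquad (z \geq 1).
\end{equation}

\section{Preliminary lemmas}

We begin by replacing the $\varphi$-practical numbers with a set that is defined by a growth condition on the prime factors.

\begin{definition}
Let $n = p_1 \cdots p_k$ with $p_1 \leq \cdots \leq p_k$. The \textit{prefixes} of $n$ are the numbers $p_1 \cdots p_i$ with $0 \leq i \leq k$. Let $\B$ be the set of $n$, including $n=1$, for which
\begin{equation}\label{growth}
p_i \leq p_1 \cdots p_{i-1} + 1 \qquad (1 \leq i \leq k),
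\end{equation}
and let $B(x) = \#\{n \leq x : n \in \B\}$.
\end{definition}

Every prefix of a member of $\B$ clearly lies in $\B$. We can also move in the other direction.

\begin{lemma}\label{closure}
If $n \in \B$ and $p \leq n+1$, then $pn \in \B$.
\end{lemma}

\begin{proof}
Insert $p$ into the ordered list of prime factors of $n$. If it comes last, then it satisfies \eqref{growth} by hypothesis. If it comes just before $p_i$, then $p \leq p_i \leq p_1 \cdots p_{i-1}+1$. For the other primes in the list, the right side of \eqref{growth} does not decrease.
\end{proof}

The next lemma is essentially due to Thompson \cite[Lemmas 3.3 and 4.1]{thompson}. We include a proof.

\begin{lemma}\label{sandwich}
For $x \geq 1$, we have $B(x) \leq F(x) \leq B(2x)$.
\end{lemma}

\begin{proof}
We show by induction that each $n \in \B$ is $\varphi$-practical. This is clear for $n=1$. For $n>1$, write $n = p^jm$ with $p = P(n)$ and $p \nmid m$. Then $p \leq m+1$, and the prefixes $m$ and $n/p$ are $\varphi$-practical by induction. The divisors of $n$ that do not divide $n/p$ are the numbers $p^jd$ with $d \mid m$. Thus, the sums \eqref{subsum} include all integers
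$$a + \varphi(p^j)c \qquad (0 \leq a \leq n/p, \ \ 0 \leq c \leq m).$$
Since $\varphi(p^j) = p^{j-1}(p-1) \leq n/p$, these cover every integer from $0$ to $n/p + \varphi(p^j)m = n$. Hence $B(x) \leq F(x)$.

Now let $n = p_1 \cdots p_k$ be $\varphi$-practical, with $p_1 \leq \cdots \leq p_k$. Fix $i$, and let $m$ be the product of those $p_j$ that are smaller than $p_i$. Since $\sum_{d \mid m} \varphi(d) = m < n$, a representation \eqref{subsum} of $m+1$ exists and uses some $d \nmid m$. This $d$ has a prime factor that is at least $p_i$, so $p_i - 1 \leq \varphi(d) \leq m+1$. Therefore $p_i \leq m+2 \leq 2p_1 \cdots p_{i-1}+1$ for every $i$, which says that $2n \in \B$. Hence $F(x) \leq B(2x)$.
\end{proof}

For a positive integer $N$, let $b(N)$ be the largest prefix of $N$ that lies in $\B$. As in \cite{pdd}, for each $n \in \B$ we have
\begin{equation}\label{decomp}
b(N) = n \quad \Longleftrightarrow \quad N = nr \ \text{ with } \ P^-(r) > n+1.
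\end{equation}
Indeed, each side says that $n$ is a prefix of $N$ and that the next prime factor of $N$, if there is one, violates \eqref{growth}.

A set of the form $\{mr : P^-(r) > z\}$ has density $V(z)/m$. So the integers $N$ with $b(N)=n$ have density $w(n)$, and those with $b(N) > y$ have density $T(y)$, where
$$w(n) = \frac{V(n+1)}{n}, \qquad T(y) = 1 - \sum_{\substack{n \in \B \\ n \leq y}} w(n).$$
As $T(y) \geq 0$ for every $y$, it follows that
\begin{equation}\label{mass}
\sum_{n \in \B} w(n) \leq 1 \qquad \text{and} \qquad \sum_{\substack{n \in \B \\ n > y}} w(n) \leq T(y).
\end{equation}

Both of our bounds for $T(y)$ will come from the following form of \cite[Lemma 1]{constant}.

\begin{lemma}[Weingartner]\label{identity}
For every $\delta > 0$, we have $\sum_{n \in \B} w(n) e^{h_\delta(n)} = 1$, where
$$h_\delta(n) = \sum_{p \leq n+1} \log\left(1 + \frac{1-p^{-\delta}}{p-1}\right) - \delta \log n.$$
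\end{lemma}

\begin{proof}
Let $s = 1+\delta$. Sorting the integers $N$ by the value of $b(N)$ and using \eqref{decomp}, we find that
$$\zeta(s) = \sum_{n \in \B} \frac{1}{n^s} \sum_{P^-(r) > n+1} \frac{1}{r^s} = \zeta(s) \sum_{n \in \B} \frac{1}{n^s} \prod_{p \leq n+1} \left(1 - \frac{1}{p^s}\right).$$
Divide by $\zeta(s)$, and note that $1 - p^{-s} = \bigl(1-\frac1p\bigr)\bigl(1 + \frac{1-p^{-\delta}}{p-1}\bigr)$.
\end{proof}

To estimate $h_\delta(n)$, we will use the inequalities
\begin{equation}\label{local}
\frac{u-u^2}{p-1} \leq \log\left(1 + \frac{1-p^{-\delta}}{p-1}\right) \leq \frac{\min(u,1)}{p-1}, \qquad \text{where } u = \delta \log p.
\end{equation}
These follow from $u - u^2/2 \leq 1-e^{-u} \leq \min(u,1)$ and $v - v^2/2 \leq \log(1+v) \leq v$, since $v = (1-e^{-u})/(p-1)$ satisfies $v^2 \leq u^2/(p-1)$.

\section{Proof of the upper bound of Theorem \ref{count}}

When $\delta$ is small, the factor $e^{h_\delta(n)}$ is never much larger than $1$, and it is noticeably smaller than $1$ when $n$ is large. Lemma \ref{identity} therefore leaves little weight for the large values of $n$.

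\begin{lemma}\label{Tupper}
For $y > 1$, we have $T(y) \ll 1/\log y$.
\end{lemma}

\begin{proof}
Take $\delta = 4/\log y$, and let $C$ be a sufficiently large absolute constant. By \eqref{local} and \eqref{mertens}, every $n$ satisfies
$$h_\delta(n) \leq \delta\bigl(L(n+1) - \log n\bigr) \leq C\delta.$$
If $n > y$, then each prime $p > \sqrt{n}$ has $u > 2$ in \eqref{local}, so that $\min(u,1) \leq u/2$. For such $n$, we get the better bound
$$h_\delta(n) \leq \delta\left(\tfrac12 L(\sqrt{n}) + \tfrac12 L(n+1) - \log n\right) \leq \delta\left(C - \tfrac14 \log n\right) \leq C\delta - 1.$$
Lemma \ref{identity} and \eqref{mass} now give $1 \leq e^{C\delta}\bigl(1 - T(y) + e^{-1}T(y)\bigr)$. Hence
$$(1-e^{-1})\,T(y) \leq 1 - e^{-C\delta} \leq C\delta = \frac{4C}{\log y},$$
as required.
\end{proof}

To pass from $T$ to $B$, we attach disjoint sets of multiples to certain members of $\B$ and add up their densities. This device is borrowed from Erd\H{o}s' work on primitive sets \cite{erdos}; a related construction is due to Schinzel and Szekeres \cite{ss}.

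\begin{theorem}\label{upper}
For $x \geq 2$, we have $B(x) \ll x/\log x$.
\end{theorem}

\begin{proof}
Write each $n \in \B$ with $1 < n \leq x$ as $n = mp$, where $p = P(n)$. Then $m \in \B$ and $P(m) \leq p \leq \min(m+1, x/m)$. The number of such $n$ with $m \leq \sqrt{x}$ is at most $\sqrt{x}\,\pi(\sqrt{x}+1) \ll x/\log x$. The remaining values of $m$ belong to the finite set
$$\mathcal{M} = \{m \in \B : m > \sqrt{x}, \ P(m) \leq x/m\}.$$
For these we have $x/m \geq 2$, so \eqref{cheb} gives $\pi(x/m) \ll (x/m)V(x/m)$. Thus
\begin{equation}\label{reduce}
B(x) \ll \frac{x}{\log x} + x\sum_{m \in \mathcal{M}} \frac{V(x/m)}{m}.
\end{equation}

The term $V(x/m)/m$ is the density of the set $\mathcal{A}_m = \{mr : P^-(r) > x/m\}$. We claim that these sets, for $m \in \mathcal{M}$, are pairwise disjoint. Suppose that $m < m'$ and that some $mr \in \mathcal{A}_m$ also lies in $\mathcal{A}_{m'}$. Then $m' \mid mr$, while $P(m') \leq x/m' < x/m < P^-(r)$. This forces $m' \mid m$, a contradiction.

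Moreover, if $N \in \mathcal{A}_m$, then $m$ is a prefix of $N$, because $P(m) \leq x/m$. Hence $b(N) \geq m > \sqrt{x}$. The sum in \eqref{reduce} is therefore at most $T(\sqrt{x})$, which is $\ll 1/\log x$ by Lemma \ref{Tupper}.
\end{proof}

Since $F(x) \leq B(2x)$ by Lemma \ref{sandwich}, this proves the upper bound of Theorem \ref{count}.

\section{Proof of the lower bound of Theorem \ref{count}}

We return to Lemma \ref{identity}, this time taking $\delta$ to be a small multiple of $1/\log y$. The sum $S_1$ below is a partial sum of the series in Weingartner's formula for the leading constant \cite[Theorem 1]{constant}. Its first two terms are enough to keep it positive.

\begin{lemma}\label{Tlower}
For $y \geq 2$, we have $T(y) \gg 1/\log y$.
\end{lemma}

\begin{proof}
Let $\Delta(n) = L(n+1) - \log n$. For any $\delta > 0$, the lower bound in \eqref{local} gives
$$e^{h_\delta(n)} \geq 1 + h_\delta(n) \geq 1 + \delta\Delta(n) - \delta^2 L(n+1)\log(n+1).$$
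In Lemma \ref{identity}, we discard the terms with $n > y$ and apply this inequality to the others. The result is
\begin{equation}\label{quadratic}
T(y) \geq \delta S_1 - \delta^2 S_2,
\end{equation}
where
$$S_1 = \sum_{\substack{n \in \B \\ n \leq y}} w(n)\Delta(n), \qquad S_2 = \sum_{\substack{n \in \B \\ n \leq y}} w(n) L(n+1)\log(n+1).$$

The exponent of $p$ in $n!$ is at most $n/(p-1)$, so $nL(n) \geq \log n! \geq n\log n - n$. Thus $\Delta(n) \geq -1$ for all $n$. For $n = 1$ and $n=2$, we have
$$w(1) = \tfrac12, \quad \Delta(1) = \log 2, \qquad w(2) = \tfrac16, \quad \Delta(2) = \tfrac12\log 3.$$
By \eqref{mass}, the other weights add up to at most $\frac13$. Therefore
$$S_1 \geq \frac{\log 2}{2} + \frac{\log 3}{12} - \frac13 > \frac{1}{10}.$$

Next, \eqref{mertens} shows that $L(n+1)\log(n+1) \ll 1 + \int_1^n (\log z)\,dz/z$. Using \eqref{mass} and then Lemma \ref{Tupper}, we obtain
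$$S_2 \ll 1 + \int_1^y T(z)\,\frac{\log z}{z}\,dz \ll \log y,$$
say $S_2 \leq C'\log y$. With $\delta = 1/(20C'\log y)$, the inequality \eqref{quadratic} yields $T(y) \geq \delta/20$.
\end{proof}

Together, Lemmas \ref{Tupper} and \ref{Tlower} supply many members of $\B$ between $y$ and a fixed power of $y$. It remains to carry them up to $x$, which we do by multiplying by a bounded number of primes.

\begin{theorem}\label{lower}
For $x \geq 2$, we have $B(x) \gg x/\log x$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Tupper} and \ref{Tlower}, we can fix an integer $k \geq 3$ such that $T(y^{k-1}) \leq \frac12 T(y)$ for all $y \geq 2$. Since $w(m) \ll 1/(m\log y)$ for $m > y$, we have
\begin{equation}\label{harmonic}
\sum_{\substack{m \in \B \\ y < m \leq y^{k-1}}} \frac1m \gg \bigl(T(y) - T(y^{k-1})\bigr)\log y \gg 1.
\end{equation}

As $B(x) \geq 1$, we may assume that $x$ is large. Define $y$ by $x = y^{4k}$. Choose any $m$ from the sum in \eqref{harmonic} and any primes $q_1, \ldots, q_{3k}$ in $(y^{2/3}, y]$, with repetition allowed. The product $M = mq_1 \cdots q_{3k}$ satisfies
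$$\sqrt{x} = y^{2k} < M \leq y^{4k-1} = x/y.$$
Finally, choose a prime $q$ in $(y^{2/3}, x/M]$. Because $x/M \geq y$, there are $\gg x/(M\log x)$ choices for $q$, by \eqref{cheb}. Each $q_i$ is smaller than $m$, and $q < \sqrt{x} < M$, so repeated use of Lemma \ref{closure} shows that $Mq \in \B$. Of course, $Mq \leq x$.

From \eqref{mertens}, we have
$$\sum_{y^{2/3} < p \leq y} \frac1p \geq \frac{L(y) - L(y^{2/3})}{2\log y} \gg 1.$$
Hence, the number of tuples $(m, q_1, \ldots, q_{3k}, q)$ is
$$\gg \frac{x}{\log x}\Biggl(\sum_{\substack{m \in \B \\ y < m \leq y^{k-1}}} \frac1m\Biggr)\Biggl(\sum_{y^{2/3} < p \leq y} \frac1p\Biggr)^{3k} \gg \frac{x}{\log x}.$$
An integer $n \leq y^{4k}$ has at most $6k$ prime factors exceeding $y^{2/3}$, so it equals $Mq$ for at most $(6k)^{3k+1}$ of these tuples. Since $k$ is an absolute constant, the theorem follows.
\end{proof}

Since $F(x) \geq B(x)$ by Lemma \ref{sandwich}, the proof of Theorem \ref{count} is complete.

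Along the way, we have also reproved the basic case of Saias' theorem on dense divisors.

\begin{corollary}[Saias]
For $x \geq 2$, the number of $n \leq x$ whose consecutive divisors all have ratio at most $2$ is $\asymp x/\log x$.
\end{corollary}

\begin{proof}
By \cite[Lemma 2.2]{tenenbaum}, an integer $n = p_1 \cdots p_k$ with $p_1 \leq \cdots \leq p_k$ has this property if and only if $p_i \leq 2p_1 \cdots p_{i-1}$ for all $i$. This condition holds when $n \in \B$, and it implies that $2n \in \B$. So the count lies between $B(x)$ and $B(2x)$, and Theorems \ref{upper} and \ref{lower} apply.
\end{proof}

\end{document}
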